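\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\lin}{{\rm lin}}
\newcommand{\rad}{{\rm rad}}

\title{How much gravitational radiation\\ does a photon rocket emit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Damour showed that, in linearized gravity, a point-like photon rocket emits gravitational waves only through the multipoles $\ell\ge2$ of its photon flux. We turn this criterion into sharp inequalities and carry them over to exact solutions of Einstein's equations. For photon luminosity $L$ and thrust $F$, the linearized gravitational luminosity ranges exactly from $GL^2\Phi(F/L)$ to $G(L^2+F^2/3)$, where $\Phi$ is an elementary function which is positive precisely when $F>L/3$. We then consider arbitrary Robinson--Trautman rockets starting from a Schwarzschild state, with no assumption of symmetry or of weak fields. If $GL\le1/100$, the mass they radiate in gravitational waves is at most $G\int(L^2+F^2/3)\,ds$. This bound is sharp and needs no nonlinear correction. We also enclose the ratio of the exact to the linearized radiated mass between explicit bounds, which tend to one for faint, slowly varying exhausts.
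\end{abstract}

\section{Introduction}

Kinnersley's solution \cite{K} describes a mass which accelerates by emitting photons and yet produces no gravitational waves. Bonnor \cite{B} drew attention to this, and Damour \cite{D} explained it in 1994 by computing the linearized field of a general point-like rocket. The waves due to the monopole and dipole of the photon flux cancel those due to the recoil, while the higher multipoles radiate. Dain, Moreschi and Gleiser \cite{DMG} then identified the exact counterparts of these general rockets as the Robinson--Trautman metrics with pure radiation. Among them, Kinnersley's is the only one without gravitational radiation. This was shown by von der G\"onna and Kramer \cite{GK} under axial symmetry and by Cornish \cite{C} in general. Fern\'andez-\'Alvarez and Senovilla \cite{FS} recently extended the axisymmetric statement to a nonzero cosmological constant.

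These works decide \emph{whether} a rocket radiates, and leave two quantitative questions. First, positivity of the flux limits the thrust $F$ of Kinnersley's rocket to a third of its photon luminosity $L$ (we set $c=1$; see \cite{Le} for the resulting cost in fuel). How much must a more efficient rocket radiate, and how much can it radiate? Second, the exact radiation is known in terms of a metric function, which is tied to the photon flux by a nonlinear fourth-order evolution equation. Is the exact radiation controlled by the flux in the way the linearized calculation predicts? We know of no earlier inequalities answering either question.

After collecting some identities on the sphere in section 2, we prove in section 3 that the linearized gravitational luminosity satisfies, at every instant,
\begin{equation}\label{main1}
GL^2\,\Phi(F/L)\le\cL_\lin\le G\left(L^2+\tfrac13F^2\right),
\end{equation}
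with $\Phi$ given by (\ref{Phi}), and we find patterns attaining both bounds. In section 4 we pass to exact rockets and prove a nonlinear inequality for the geometry of their wave fronts. In section 5 we apply it to the Bondi mass $E$ lost in gravitational waves. With $E_\lin=\int\cL_\lin\,ds$ and $\gamma=G\max L$, the results are
\begin{gather}
E\le G\int\left(L^2+\tfrac13F^2\right)ds,\label{main2}\\
\frac{E_\lin}{(1+15\gamma+11\,GM_0\,\omega)^2}\le E\le(1+5\gamma)\,E_\lin .\label{main3}
\end{gather}
Here $M_0$ is the initial mass and $\omega$ is the root-mean-square frequency of the linearized signal. The upper bounds assume $\gamma\le1/100$, that is, a photon luminosity below about $3.6\times10^{50}$~W. The lower bound holds for a completed burn of any luminosity. The Appendix constructs exact solutions showing that the leading constants are optimal.

\section{Geometry of the celestial sphere}

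Let $n$ be a unit vector with polar angles $(\theta,\varphi)$, and put $x=\cos\theta$ and $e=e_\theta-ie_\varphi$. We write $\av f=\int f\,d\Omega/4\pi$ and $\|f\|^2=\av{|f|^2}$. The multipole of order $\ell$ of $f$ is $f_\ell$, and $f^\rad=\sum_{\ell\ge2}f_\ell$. With $\Delta$ the Laplacian of the unit sphere, define
\begin{equation}
\cP=\Delta(\Delta+2),\qquad Sg=\tfrac12\,({\rm Hess}\,g)(e,e).
\end{equation}
Both operators annihilate the multipoles $\ell\le1$. The eigenvalues of $\cP$ are $\lambda_\ell=(\ell-1)\ell(\ell+1)(\ell+2)$, and we set $\cP^{-1}f=\sum_{\ell\ge2}f_\ell/\lambda_\ell$. For real $f,g$, Bochner's formula gives
\begin{equation}\label{boch}
{\rm Re}\,\av{\overline{Sf}\,Sg}=\tfrac14\av{f\,\cP g}.
\end{equation}

We shall also use the integral operator
\begin{equation}\label{W}
Wf(n)=\int\frac{d\Omega'}{4\pi}\,f(n')\,\frac{(e\cdot n')^2}{1-n\cdot n'} .
\end{equation}
Its kernel has modulus $1+n\cdot n'$, so that
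\begin{equation}\label{Wpos}
|Wf(n)|\le\av f+n\cdot\av{n'f(n')}\qquad\text{if }f\ge0 .
\end{equation}
To relate $W$ to $S$ we use the Green function familiar from the theory of gravitational memory (see e.g.\ \cite{SZ}). Put $t=(1-n\cdot n')/2$. Since $\int_0^1t\ln t\,P_\ell(1-2t)\,dt=1/\lambda_\ell$ for $\ell\ge2$, the kernel of $\cP^{-1}$ is $t\ln t$ up to multipoles $\ell\le1$. The Hessian of $t$ is pure trace, so $S(t\ln t)=(e\cdot\nabla t)^2/2t$, which is a quarter of the kernel in (\ref{W}). Hence $W=4S\cP^{-1}$, and (\ref{boch}) gives
\begin{equation}\label{dual}
\|Wf\|^2=4\av{f\,\cP^{-1}f},\qquad \av{f\,g^\rad}={\rm Re}\,\av{\overline{Sg}\,Wf}.
\end{equation}

Let $[f](x)$ denote the average of $f$ over $\varphi$. One has $[Sg]=\frac12(1-x^2)[g]''$ and $[\cP g]=((1-x^2)^2[g]'')''$. Taking $g=\cP^{-1}f$ and integrating twice from $x=1$, we obtain
\begin{equation}\label{circle}
(1-x^2)\,[Wf](x)=2\int_x^1(x'-x)\,[f^\rad](x')\,dx' .
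\end{equation}

The kernel of $W$, as a square-integrable function of $n$, depends continuously on $n'$. These relations therefore extend by weak limits to measures $f$. Taking for $f$ a point mass in the second of equations (\ref{dual}) gives
\begin{equation}\label{sup}
|g^\rad|\le2\av{|Sg|},\qquad |g^\rad|\le\tfrac{2}{\sqrt3}\|Sg\| .
\end{equation}

Finally, let $K^\mu=(1,n)$, with signature $(-+++)$. A function has \emph{weight} $p$ if it transforms between Lorentz frames as a function homogeneous of degree $p$ in $K^\mu$. We use three standard facts \cite{PR}. The mean of a function of weight $-2$ is frame independent. If $g$ has weight $1$, then $\cP g$ has weight $-3$. For such $g$, the modulus $|Sg|$ has weight $-1$, so that $\|Sg\|$ is frame independent.

\section{Gravitational luminosity of point-like rockets}

The rocket of \cite{D} has worldline $z(s)$, four-velocity $u$ and mass $m(s)$. It emits the null fluid $T^{\mu\nu}=\varepsilon\,k^\mu k^\nu/4\pi\rho^2$, where $\rho$ is the retarded distance and $k\cdot u=-1$. The pattern $\varepsilon(s,n)\ge0$ is smooth and vanishes for $s\le s_0$. As proved there, the total energy-momentum is conserved if and only if, in the instantaneous rest frame,
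\begin{equation}\label{motion}
\dot m=-\av\varepsilon,\qquad m\dot{\bf u}=-\av{n\varepsilon}.
\end{equation}
We define the luminosity, thrust and efficiency by
\begin{equation}\label{LF}
L=\av\varepsilon,\qquad F=|\av{n\varepsilon}|,\qquad \kappa=F/L\in[0,1].
\end{equation}

We first need the waveform for an arbitrary worldline. The fluid is a superposition of null half-lines $z(s')+\rho k$, $\rho\ge0$. Integrating the retarded Green function along each of them gives its harmonic-gauge field at the point $(t,rn)$:
\[
h^{(p)}_{\mu\nu}=4G\int_{s_0}^{s_R}ds'\,\Big\langle\frac{\varepsilon\,k_\mu k_\nu}{-k\cdot y}\Big\rangle,\qquad y=(t,rn)-z(s').
\]
Here $s_R$ is the retarded proper time, and the mean is over directions in the rest frame at $s'$. The particle adds $2Gm(2u_\mu u_\nu+\eta_{\mu\nu})/\rho$. The amplitude $H=\lim r(h_+-ih_\times)=\lim\frac12r\,h_{ij}e^ie^j$ is therefore
\begin{equation}\label{H}
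H=2G\left\{\frac{m\,(u\cdot e)^2}{-u\cdot K}+\int_{s_0}^sds'\,\Big\langle\frac{\varepsilon\,(k\cdot e)^2}{-k\cdot K}\Big\rangle\right\},\qquad t-r=-K\cdot z(s).
\end{equation}
The limit may be taken under the integral because $|k\cdot e|^2\le C(-k\cdot y)/r+C/r^2$. The first term gives a bounded integrand, and the second contributes $O(r^{-2}\ln r)$.

Choose the frame in which the rocket is at rest at the instant $s$. Then $u\cdot e=0$, the first term of (\ref{H}) has zero derivative, and $\partial_tH=2G\,W\varepsilon$. Thus the formula of Epstein and Turner \cite{ET} for neutrinos leaving a source at rest holds at each instant, whatever the acceleration. The gravitational luminosity $\|\partial_tH\|^2/4G$ is
\begin{equation}\label{Llin}
\cL_\lin=G\|W\varepsilon\|^2=4G\sum_{\ell\ge2}\frac{\|\varepsilon_\ell\|^2}{\lambda_\ell},
\end{equation}
which contains Damour's criterion.

Let us now find the range of (\ref{Llin}) at given $L$ and $F$. We allow $\varepsilon$ to be a non-negative measure, that is, a weak limit of smooth patterns. Take the polar axis along the thrust, so that the multipoles $\ell\le1$ of $\varepsilon$ add up to $L(1-3\kappa x)$. By (\ref{Wpos}), $|W\varepsilon|\le L(1-\kappa x)$. Squaring and averaging gives the upper bound in (\ref{main1}). Two opposite beams along the axis attain it, since $(e\cdot n')^2$ has the same phase for both.

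For the lower bound, introduce
\[
\chi(x)=\tfrac12L(1-x)^2\,\big(\kappa(2+x)-1\big),
\]
which satisfies $\chi''=L(3\kappa x-1)$ and $\chi(1)=\chi'(1)=0$. Then $\varepsilon^\rad=\varepsilon+\chi''$, and (\ref{circle}) gives
\begin{equation}\label{circ2}
(1-x^2)[W\varepsilon]=2\chi+2\int_x^1(x'-x)[\varepsilon]\,dx'\ge2\chi .
\end{equation}
If $\kappa\le1/3$, Kinnersley's pattern $L(1-3\kappa x)$ is non-negative and the minimum is $\Phi=0$. If $\kappa>1/3$, then $\chi>0$ on the forward cap $x_*<x<1$, where $x_*=1/\kappa-2$. Squaring (\ref{circ2}) there and using $[|W\varepsilon|^2]\ge[W\varepsilon]^2$, we find
\begin{equation}\label{low}
\|W\varepsilon\|^2\ge\frac{\kappa^2L^2}{2}\int_{x_*}^1\frac{(1-x)^2(x-x_*)^2}{(1+x)^2}\,dx=L^2\Phi(\kappa),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(\kappa)=4\kappa^2\left\{\tfrac13(1-\xi)(1+10\xi+\xi^2)+2\xi(1+\xi)\ln\xi\right\},\qquad\xi=\frac{1-\kappa}{2\kappa}.
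\end{equation}

To attain this value for $1/3<\kappa<1$, put $\chi_+=\max(\chi,0)$ and
\begin{equation}\label{opt}
\varepsilon_*=(\chi_+)''-\chi''=L(1-3\kappa x)\,{\bf 1}_{x<x_*}+L\,\frac{(3\kappa-1)^2}{2\kappa}\,\delta(x-x_*).
\end{equation}
This is non-negative, because $1-3\kappa x_*=2(3\kappa-1)>0$. Since $\chi_+$ and its derivative vanish at $x=\pm1$, the measure $(\chi_+)''$ has no monopole or dipole. So $\varepsilon_*$ has the required $L$ and $F$. By (\ref{circle}), $W\varepsilon_*=2\chi_+/(1-x^2)$, and equality holds in (\ref{low}). Conversely, equality forces this value of $W\varepsilon$, which determines $\varepsilon^\rad$ by (\ref{dual}). For $\kappa=1$ the only pattern is a single beam, and both bounds equal $\frac43GL^2$.

We have proved (\ref{main1}), and mixtures of the two extremal patterns give all intermediate values. \emph{For $1/3<\kappa<1$ the unique quietest exhaust is Kinnersley's dipole, switched off on a forward cap and completed by a ring of photons on the rim of the cap.} Just above the threshold, $\Phi\simeq\frac9{80}(3\kappa-1)^5$.

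\section{Photon rockets in Einstein's theory}

The Robinson--Trautman metrics with spherical wave fronts are
\begin{equation}\label{RT}
g=-\Big({\cal K}-2r\frac{\dot V}{V}-\frac{2Gm}{r}\Big)ds^2-2\,ds\,dr+\frac{r^2}{V^2}\,(d\theta^2+\sin^2\theta\,d\varphi^2),
\end{equation}
with $V=V(s,n)$, $m=m(s)$ and ${\cal K}=V^2+V\Delta V-|\nabla V|^2$. They solve Einstein's equations with source $T_{\mu\nu}=w\,\partial_\mu s\,\partial_\nu s/4\pi r^2$ if and only if $V^2\Delta{\cal K}+12Gm\dot V/V-4G\dot m=4Gw$ \cite{ES}. Bochner's formula gives $\Delta{\cal K}=V\cP V-4|SV|^2$, so this condition reads
\begin{equation}\label{field}
\partial_s\Big(\frac m{V^3}\Big)=\frac{\cP V}{4G}-\frac{|SV|^2}{GV}-\frac w{V^3}.
\end{equation}
The equation is Lorentz covariant, with $V$ of weight $1$ and $w$ of weight $0$. It is also invariant under $(ds,r,V,m,w)\to(ds/c,cr,cV,c^3m,c^4w)$ for any function $c(s)>0$. We fix this freedom by
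\begin{equation}\label{area}
\av{V^{-2}}=1 .
\end{equation}
Then $r$ is the area radius, and $s$ reduces to proper time in the flat case.

By an \emph{exact rocket} we mean a smooth solution of (\ref{field}), (\ref{area}) on an interval $[s_0,s_1]$, with $V>0$, $m>0$, $w\ge0$, and with $SV=0$ at $s_0$. The last condition holds if the metric is Schwarzschild's before $s_0$.

We take from \cite{DMG} the following asymptotic results. The Bondi four-momentum at time $s$ is $P^\mu=\av{mV^{-3}K^\mu}$. Gravitational waves carry away the four-momentum $\av{K^\mu|SV|^2/GV}$ per unit $s$, and photons carry away $\av{K^\mu w/V^3}$. Write $P^\mu=Mu^\mu$ with $u\cdot u=-1$. At each $s$ we work in the rest frame of $u$, where
\begin{equation}\label{centre}
\av{nV^{-3}}=0,\qquad M=\beta m,\qquad\beta=\av{V^{-3}} .
\end{equation}
In this frame the photon pattern and the gravitational luminosity are
\begin{equation}
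\varepsilon=\frac w{V^2},\qquad\cL=\frac1G\Big\langle\frac{|SV|^2}{V}\Big\rangle .
\end{equation}
As in section 3, $\varepsilon\,d\Omega/4\pi$ is $T_{ss}$ times the area element of the wave front. We define $L$, $F$ and $\cL_\lin$ from this $\varepsilon$ by (\ref{LF}) and (\ref{Llin}), and put $E=\int_{s_0}^{s_1}\cL\,ds$.

The mean of (\ref{field}) gives $\dot M=-\cL-\av{\varepsilon/V}$. If we multiply by $V$ before taking the mean, the two gravitational terms cancel by (\ref{boch}), and (\ref{area}) leaves $\dot m=-L$. Subtracting,
\begin{equation}\label{balance}
\frac{d}{ds}(M-m)+\cL=\Theta,\qquad\Theta\equiv\av{(1-1/V)\,\varepsilon}.
\end{equation}
H\"older's inequality gives $\beta\ge1$, that is $M\ge m$, as is well known in vacuum \cite{S}. At $s_0$ we have $V=-u\cdot K$, so $M=m$ there. Hence
\begin{equation}\label{ETheta}
E\le\int_{s_0}^{s_1}\Theta\,ds .
\end{equation}

The problem is now to bound $\Theta$ in terms of $\cL$, without knowing beforehand that $V$ is close to $1$. Put
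\[
j^2=\tfrac43G\cL,\qquad X=\max V,\qquad\nu=V^{-3}/\beta .
\]
Let us prove that \emph{every smooth $V>0$ satisfying (\ref{area}) and (\ref{centre}) obeys}
\begin{equation}\label{rough}
1-\frac1X\le4j,\qquad\sqrt X\le1+3j,\qquad1-\frac1\beta\le j,\qquad|W\nu|\le8j,
\end{equation}
\emph{and that, if $j\le1/8$, then for every $\varepsilon\ge0$}
\begin{gather}
\Theta\le\tfrac12\,j\sqrt{3L^2+F^2},\label{fine1}\\
\Theta\le\tfrac{\sqrt3}2\,j\,\|W\varepsilon\|+\tfrac85\,j^2L .\label{fine2}
\end{gather}

Choose the polar axis so that $V=A+bx+v$, with $b\ge0$ and $v=V^\rad$. Jensen's inequality gives $A\ge1$. Set $\Sigma=\av{|SV|}$ and $\delta=\frac2{\sqrt3}\|SV\|$. By Cauchy--Schwarz and the definition of $j$,
\begin{equation}\label{CS}
\Sigma^2\le\tfrac34j^2A,\qquad\delta^2\le Xj^2 .
\end{equation}
The density $\nu$ has mean one and no dipole, so $|W\nu|\le1$ by (\ref{Wpos}). Since $1/\beta=\av{\nu V}=A+\av{\nu v}$, equation (\ref{dual}) gives
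\begin{equation}\label{Ab}
A-1/\beta\le\Sigma .
\end{equation}
Next, let $h=\beta^{-4/3}V^{-3}+3V-4\beta^{-1/3}$. It is non-negative by the inequality of arithmetic and geometric means. Using (\ref{centre}),
\[
b=\av{xh}\le\av h=3(A-\beta^{-1/3})\le3\Sigma .
\]
Together with $|v|\le2\Sigma$ from (\ref{sup}), this shows that
\begin{equation}\label{apriori}
X\le1+6\Sigma,\qquad\Sigma^2\le\tfrac34j^2(1+\Sigma).
\end{equation}
In particular $\Sigma\le j+j^2$, which proves the second of inequalities (\ref{rough}). The third follows from $1-1/\beta\le(A-1/\beta)/\sqrt A$, (\ref{Ab}) and (\ref{CS}). Note also that (\ref{apriori}) implies $\Sigma\le j$ when $j\le1/3$.

Suppose now that $0<j\le1/8$. (If $j=0$, then $V=1$ and there is nothing to prove.) Then $X\le7/4$, so $\delta<1/6$. Let $v_e$ and $v_o$ be the even and odd parts of $v$ under $n\to-n$. From (\ref{sup}) and (\ref{boch}),
\begin{equation}\label{vnorm}
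|v|\le\delta,\qquad24\|v_e\|^2+120\|v_o\|^2\le3\delta^2 .
\end{equation}
We claim that $A-1$ and $b$ are of second order:
\begin{equation}\label{second}
A\le1+0.25\,\delta^2,\qquad b\le0.65\,\delta^2 .
\end{equation}
Consider $\Gamma(t)=\av{(A+tx+v)^{-2}}$ on the interval of $t$ for which $A+tx+v>0$ everywhere. This interval contains $0$, $b$ and $t_0=0.65\,\delta^2$. The function $\Gamma$ is convex, and by (\ref{area}) and (\ref{centre}) it has the minimum value $1$ at $t=b$. Put $\sigma=(tx+v)/A$.

At $t=0$ we have $|\sigma|\le1/6$, so that $(1+\sigma)^{-2}\le1-2\sigma+4\sigma^2$. The inequality $\Gamma(0)\ge1$ then gives $A^2\le1+4\|v\|^2\le1+\delta^2/2$, which proves the first claim.

At $t=t_0$ we have $|\sigma|\le0.19$, and we write
\[
(1+\sigma)^{-3}=1-3\sigma+\sigma^2R,\qquad R=\frac3{1+\sigma}+\frac2{(1+\sigma)^2}+\frac1{(1+\sigma)^3}.
\]
Since $R$ is decreasing, its values at $\sigma=\pm0.19$ show that $|R-6.6|\le2.2$. By parity, $\av{x\sigma^2}=2\av{x\sigma_e\sigma_o}\le\frac13\|\sigma_e\|^2+3\|\sigma_o\|^2$. With (\ref{vnorm}) this gives
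\[
\av{x\sigma^2R}\le4.4\|\sigma_e\|^2+22\|\sigma_o\|^2\le\frac{0.55\,\delta^2+\frac{22}3t_0^2}{A^2}\le\frac{0.64\,\delta^2}{A^2}<\frac{t_0}A .
\]
Therefore $\Gamma'(t_0)=2A^{-3}\big(t_0/A-\av{x\sigma^2R}\big)>0$. By convexity $b<t_0$, which completes (\ref{second}).

Now take $\varepsilon\ge0$ with $L>0$, and put $Y=\av{V\varepsilon}/L$ and $q=\frac12\sqrt{3+\kappa^2}$. Let $x'$ be the cosine of the angle between $n$ and $\av{n\varepsilon}$. By (\ref{dual}), (\ref{Wpos}) and Cauchy--Schwarz,
\[
\av{v\varepsilon}/L\le\av{|SV|(1+\kappa x')}\le\tfrac{\sqrt3}2\,j\,\av{V(1+\kappa x')^2}^{1/2}.
\]
We expand $(1+\kappa x')^2=\frac43q^2+2\kappa x'+\frac23\kappa^2P_2(x')$. Since $\kappa^2\le\kappa\le q^2$ and $|\av{vP_2}|\le\delta/\sqrt{40}$,
\[
\av{V(1+\kappa x')^2}\le\tfrac43q^2\Big(A+\frac b2+\frac{\delta}{\sqrt{160}}\Big)\le\tfrac43q^2(1+0.09\,\delta)^2 .
\]
Inserting this, (\ref{second}) and (\ref{CS}) into $Y\le A+\kappa b+\av{v\varepsilon}/L$, we obtain
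\begin{equation}\label{Y}
Y\le1+qj+(0.34+0.65\,\kappa)\,Xj^2 .
\end{equation}

First apply (\ref{Y}) to a point mass placed where $V=X$. Then $\kappa=q=1$ and $X\le1+j+Xj^2$, so that
\begin{equation}\label{Xsharp}
X\le1/(1-j).
\end{equation}
For general $\varepsilon$, note that $1-q\le1-q^2\le(1-\kappa)/2$ and $j/(1-j)\le1/7$. Hence
\[
(0.34+0.65\,\kappa)\frac{1-qj}{1-j}\le\big(1-0.65(1-\kappa)\big)\Big(1+\frac{1-\kappa}{14}\Big)\le1-\frac{1-\kappa}2\le q^2 .
\]
So (\ref{Y}) and (\ref{Xsharp}) give $Y\le1+qj+q^2j^2/(1-qj)=1/(1-qj)$. By Jensen's inequality, $\Theta\le L(1-1/Y)\le qjL$, which is (\ref{fine1}).

For (\ref{fine2}) we use $1-1/V\le V-1\le0.9\,\delta^2+v$. By (\ref{dual}) and (\ref{CS}),
\[
\Theta\le0.9\,Xj^2L+\tfrac{\sqrt3}2\,j\sqrt X\,\|W\varepsilon\| .
\]
Here $X\le8/7$ and $\sqrt X\le1+4j/7$ by (\ref{Xsharp}), while $\frac{\sqrt3}2\|W\varepsilon\|\le L$ by (\ref{main1}). The terms in $j^2L$ thus have total coefficient $(7.2+4)/7=8/5$, as required.

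Two of the inequalities (\ref{rough}) remain. The first follows from (\ref{Xsharp}) when $j\le1/8$ and is trivial when $j\ge1/4$. In between, (\ref{apriori}) gives $1-1/X\le6j/(1+6j)\le4j$. For the last, we apply (\ref{Wpos}) to $\nu-X^{-3}/\beta\ge0$ and get
\[
|W\nu|\le1-X^{-3}/\beta\le3(1-1/X)+(1-1/\beta).
\]
This is at most $4j$ when $j\le1/8$. Otherwise $|W\nu|\le1\le8j$.

\section{Gravitational waves emitted by exact rockets}

The upper bounds follow from one observation. If $2\Theta\le\cL+{\cal B}$ at every $s$ for some function ${\cal B}$, then (\ref{ETheta}) gives $E\le\int{\cal B}\,ds$.

Assume $GL\le1/100$. At the times when $j\ge1/8$, the first of inequalities (\ref{rough}) gives
\[
2\Theta\le8jL\le64j^2L=\tfrac{256}3\,GL\,\cL\le\cL ,
\]
so any ${\cal B}\ge0$ will do. At the other times, (\ref{fine1}) gives
\[
2\Theta\le2\sqrt{G\cL\,(L^2+F^2/3)}\le\cL+G\left(L^2+\tfrac13F^2\right),
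\]
and (\ref{fine2}) gives
\[
2\Theta\le2\sqrt{\cL\,\cL_\lin}+\tfrac{64}{15}GL\,\cL\le\cL+\frac{\cL_\lin}{1-\frac{64}{15}GL}\le\cL+(1+5GL)\,\cL_\lin .
\]
We conclude that \emph{every exact rocket with $GL\le1/100$ satisfies}
\begin{equation}\label{upper}
E\le G\int_{s_0}^{s_1}\left(L^2+\tfrac13F^2\right)ds,\qquad E\le\int_{s_0}^{s_1}(1+5GL)\,\cL_\lin\,ds .
\end{equation}
The pattern may vary arbitrarily fast in angle and in time, and the burn need not be over at $s_1$. With no restriction on $L$, the inequality $2\Theta\le8jL\le\cL+\frac{64}3GL^2$ still gives $E\le\frac{64}3G\int L^2ds$.

We turn to the lower bound. We drop the restriction on $L$, and assume that $E_\lin>0$ and that the burn is over, in the sense that $\varepsilon^\rad=0$ at $s_1$. Let $\psi(s,\cdot)$ be the function of weight $1$ which equals $4G\cP^{-1}\varepsilon$ in the rest frame at time $s$. In that frame $2S\psi=2GW\varepsilon$ is the linearized signal $\partial_tH$ of section 3. With $\dot\psi$ the derivative at fixed $K^\mu$, we define the frame-independent quantities
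\begin{equation}\label{omega}
a=\|S\psi\|=\sqrt{G\cL_\lin},\qquad a_1=\|S\dot\psi\|,\qquad\omega^2=\frac{\int a_1^2\,ds}{\int a^2\,ds}.
\end{equation}
Computing the norms in one fixed frame shows that $a$ is Lipschitz, with $|\dot a|\le a_1$.

Consider the Lorentz scalar
\[
Q=\av{\psi\,(mV^{-3}-{\cal M})},\qquad{\cal M}=M(-u\cdot K)^{-3}.
\]
It vanishes at $s_0$, where $mV^{-3}={\cal M}$, and at $s_1$, where $\psi=0$. We differentiate it in a fixed frame, chosen to be the rest frame at the instant considered. There $mV^{-3}-{\cal M}=M(\nu-1)$ has no multipoles $\ell\le1$, whereas $\dot{\cal M}$ has only such multipoles and is orthogonal to $\psi$. Also $\av{\psi\varepsilon}=\cL_\lin$. Equations (\ref{field}), (\ref{boch}) and (\ref{dual}) then give
\begin{equation}\label{Q}
\cL_\lin+\dot Q=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=G^{-1}\,{\rm Re}\,\av{\overline{S\psi}\,SV},\qquad I_2=M\,{\rm Re}\,\av{\overline{S\dot\psi}\,W\nu},\\
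I_3=\Big\langle\psi\Big\{\Big(1-\frac1V\Big)\varepsilon-\frac{|SV|^2}{GV}\Big\}\Big\rangle .
\end{gather*}

By (\ref{main1}) we have $\sqrt{\cL\,\cL_\lin}\le jL$. The inequalities (\ref{rough}) therefore yield
\[
I_1\le\sqrt{X\cL\,\cL_\lin}\le\sqrt{\cL\,\cL_\lin}+4\gamma\cL,\qquad I_2\le8Mja_1 .
\]
In $I_3$ the factor $1/V$ is not bounded a priori, so we use the balance law instead. Since $X\ge1$, we have $|1-1/V|\le2(1-1/X)-(1-1/V)$. Combining this with (\ref{sup}), (\ref{rough}) and (\ref{balance}),
\[
I_3\le\tfrac2{\sqrt3}\,a\,(8jL-\Theta+\cL)=\tfrac2{\sqrt3}\,a\Big(8jL-\frac d{ds}(M-m)\Big).
\]
We integrate the last term by parts. The boundary terms vanish, and $0\le M-m\le Mj$ by (\ref{rough}). Thus
\[
\int I_3\,ds\le\int\Big(\tfrac{32}3\gamma\sqrt{\cL\,\cL_\lin}+\tfrac2{\sqrt3}Mja_1\Big)ds .
\]

The mass $M$ never exceeds its initial value $M_0$, and Cauchy--Schwarz gives $\int ja_1\,ds\le\frac2{\sqrt3}G\omega\sqrt{EE_\lin}$. As $\frac2{\sqrt3}(8+\frac2{\sqrt3})<11$, integration of (\ref{Q}) leads to
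\[
E_\lin\le\left(1+\tfrac{32}3\gamma+11\,GM_0\,\omega\right)\sqrt{EE_\lin}+4\gamma E .
\]
If $E\le E_\lin$ we may replace the last $E$ by $\sqrt{EE_\lin}$, and if $E>E_\lin$ the bound we seek is trivial. Using also (\ref{main1}), we conclude that \emph{every completed burn of an exact rocket satisfies}
\begin{equation}\label{lower}
E\ge\frac{E_\lin}{(1+15\gamma+11\,GM_0\,\omega)^2}\ge\frac{G\int L^2\,\Phi(F/L)\,ds}{(1+15\gamma+11\,GM_0\,\omega)^2}.
\end{equation}
Together with (\ref{upper}), this proves (\ref{main2}) and (\ref{main3}).

The appearance of $GM_0\omega$ has a simple meaning. Linearizing (\ref{field}) about Schwarzschild's solution gives $(1+12GM\lambda_\ell^{-1}\partial_s)V_\ell=\psi_\ell$ for $\ell\ge2$. The field of the rocket thus filters out variations of the exhaust faster than $\lambda_\ell/12GM$, an effect absent from perturbations of flat space.

\section{Conclusion}

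The luminosity and thrust of a point-like photon rocket confine its gravitational luminosity to the interval (\ref{main1}), and no smaller interval is possible. Beyond Kinnersley's efficiency $1/3$ some radiation is unavoidable, but it can be very weak. At efficiency $1/2$, for example, the minimum is $(\frac{25}{24}-\frac32\ln2)\,GL^2\approx0.002\,GL^2$, against a maximum of $\frac{13}{12}GL^2$.

For exact rockets, the time integral of the upper bound survives with the same constant. Moreover, the inequalities (\ref{main3}) show, with explicit errors and no expansion in $G$, that the radiated mass is governed by the multipoles $\ell\ge2$ of the photon flux with the weights (\ref{Llin}). This is a quantitative, nonlinear form of the conclusion of \cite{D}.

Our nonlinear results concern the Robinson--Trautman class. They do not cover bodies whose internal multipole moments radiate independently of the exhaust. We have not optimized the numbers $5$, $11$ and $15$, and we do not know whether (\ref{main2}) remains true for $GL>1/100$.

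\section*{Appendix}

Let us show that exact rockets approach the bounds (\ref{upper}) and (\ref{lower}). As in \cite{DMG}, we choose $V$ and $m$ and read off $w$ from (\ref{field}). The point to be checked is that $w\ge0$.

Let $p(n)\ge0$ be smooth, with $\av p=1$ and $p^\rad\ne0$. Let $\alpha(\tau)$ and $\tilde\alpha(\tau)$ be nonzero, non-negative smooth functions of compact support, with $\tilde\alpha>0$ on the support of $\alpha$. Fix $\eta>0$. Solve (\ref{motion}) in the proper time $\tau$ for the pattern $\hat\varepsilon=\alpha p+\eta\tilde\alpha$, referred to Fermi-transported axes, with an initial mass large enough that $\hat m(\tau)$ stays positive.

Put $\hat V=-\hat u\cdot K$, give $\hat\varepsilon$ weight $0$, and let $\hat\psi$ be the function of weight $1$ equal to $4G\cP^{-1}\hat\varepsilon$ in the rest frame of $\hat u$. Then
\[
\frac{\cP\hat\psi}{4G}=\frac{\hat\varepsilon}{\hat V^3}+\partial_\tau\Big(\frac{\hat m}{\hat V^3}\Big),
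\]
because both sides have weight $-3$ and, by (\ref{motion}), both equal $\hat\varepsilon^\rad$ in the rest frame. For small $\zeta>0$, set $\tau=\zeta s$, $m=\hat m$ and $V=\hat V+\zeta\hat\psi$. Equation (\ref{field}) holds exactly with
\[
\frac w{V^3}=\zeta\,\frac{\hat\varepsilon}{\hat V^3}+\zeta\,\partial_\tau\big\{\hat m(\hat V^{-3}-V^{-3})\big\}-\zeta^2\frac{|S\hat\psi|^2}{GV}.
\]
The last two terms are $O(\zeta^2)$ and vanish outside the support of $\alpha$. On that support $\hat\varepsilon$ is bounded away from zero. Hence $w\ge0$ for small $\zeta$, and the metric is Schwarzschild's at early and late times.

Imposing (\ref{area}) and passing to the Bondi rest frame make relative changes of order $\zeta$. Therefore
\[
\varepsilon=\zeta\hat\varepsilon+O(\zeta^2),\qquad\cL=\zeta^2G\alpha^2\|Wp\|^2+O(\zeta^3),
\]
while $\gamma$ and $\omega$ are $O(\zeta)$. Letting first $\zeta$ and then $\eta$ tend to zero, we find
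\[
\frac E{E_\lin}\to1,\qquad\frac{E}{G\int L^2ds}\to\|Wp\|^2,
\]
and $F/L\to|\av{np}|$ wherever $\alpha>0$. It remains to let $p$ approach two opposite beams, or the pattern (\ref{opt}). This shows that $1+\kappa^2/3$ in (\ref{upper}) and $\Phi(\kappa)$ in (\ref{lower}) are optimal at every efficiency.

\end{document}
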